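\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\def\leq{\leqslant}
\def\geq{\geqslant}
\def\la{\lambda}
\def\La{\Lambda}
\def\Om{\Omega}
\def\Z{\mathbb Z}
\def\R{\mathbb R}
\def\Gd{\widehat G}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Dense spectral sets and tiles]
{Dense spectral sets, tiles and Latin hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Fuglede's conjecture holds, in every finite abelian group, for
all sets of density greater than $2/9$. We show that the reciprocal of the
density of a spectral set is either $1$, $2$, $3$, $4$, or at least $9/2$.
Using trees of Latin hypercubes, we show that the complements of a tile of
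density $1/4$ have a common spectrum, and deduce that every spectral set of
that density tiles. Finally, we describe the cases left open above density
$1/6$, at which the conjecture is known to fail.
\end{abstract}

\maketitle

\section{Introduction}

Fuglede's conjecture is false, but the known counterexamples in finite groups
all occupy a fairly small part of their group. In this paper we show that they
have no choice. There are two things to prove: that the size of a dense
spectral set divides the order of the group, and that the right number of its
translates can then be fitted together. We obtain the first from a recurrence,
and the second by associating a tree with the set.

Let $G$ be a finite abelian group, with dual group $\Gd$, and let $S$ be a
nonempty subset of $G$. We call $S$
\begin{itemize}
\item {\em spectral} if some set $\La\subseteq\Gd$, a {\em spectrum} for $S$,
restricts to an orthogonal basis of the complex functions on $S$;
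\item a {\em tile} if for some set $B\subseteq G$, a {\em complement} of $S$,
the translates $S+b$ $(b\in B)$ partition $G$.
\end{itemize}
The {\em density} of $S$ is $|S|/|G|$, and its {\em index} is the rational
number $\la=|G|/|S|$. Fuglede's conjecture \cite{Fu}, originally made for
$\R^d$, asserts that the spectral sets are precisely the tiles.

Here is our main result.

\begin{theorem}\label{T-main}
Let $G$ be any finite abelian group, and let $S\subseteq G$ have
$|S|>\frac29|G|$. Then $S$ is spectral if and only if it is a tile.
\end{theorem}

Some condition on the density is needed. Tao \cite{Ta} disproved the conjecture
using a spectral set of six points in $\Z_3^5$. Kolountzakis and Matolcsi
\cite{KM1} found a tile of index $6$ with no spectrum, so that $2/9$ cannot be
replaced by anything less than $1/6$. Zhang \cite{Zh} has recently shown that
both implications fail in $\Z_{60}\times\Z_{12}$.

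Most of the positive results restrict the group, for instance to be cyclic of
prime power order \cite{La}, or to be $\Z_p^2$ \cite{IMP}. In an arbitrary
group, spectral sets of at most five points are known to tile \cite{KM2}. For
large sets, Aten {\em et al} \cite[Theorem 1.1]{A} settled the sets of index at
most $p$ in $\Z_p^d$, and Malikiosis \cite{Ma} excluded a further range of
sizes in $\Z_p^3$. We know of no earlier version of Theorem \ref{T-main}, valid
in all groups, beyond the elementary one for density at least $1/2$.

Tao's set fails to tile because its index is not an integer. Our second result
says that this cannot happen to a dense set.

\begin{theorem}\label{T-index}
The index of a spectral set is $1$, $2$, $3$, $4$, or at least $9/2$.
\end{theorem}

Spectral sets of index $1$, $2$ or $3$ are easily seen to tile. Index $4$ is
harder, and depends on the following result.

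\begin{theorem}\label{T-common}
Let $S$ be a tile of index $4$ in a finite abelian group. Then there is one set
of four characters that is a spectrum for every complement of $S$.
\end{theorem}

Common spectra of this kind were introduced by Lagarias and Wang \cite{LW}, and
in general they do not exist \cite{KM1,FMM}. They can fail to exist for
complements of twelve points \cite[Proposition 3.3]{Zh}.

We prove Theorem \ref{T-index} in Section \ref{S-index}, and Theorem
\ref{T-common} in Section \ref{S-common}. The latter proof uses the description
of the Latin hypercubes of order $4$ by Krotov and Potapov, stated in Section
\ref{S-Latin}; this is the only substantial result that we quote. Theorem
\ref{T-main} follows in Section \ref{S-main}. We do not know whether $2/9$ is
the best constant, and in Section \ref{S-small} we say what remains to be
decided.

\section{Lemmas on Fourier supports}

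We write both $G$ and $\Gd$ additively, with $\ip{x}{\xi}$ for the value of
$\xi$ at $x$, and we identify $G$ with the dual of $\Gd$. For a function $f$ on
$G$, with scalar or operator values, put
$\hat f(\xi)=\sum_x\overline{\ip{x}{\xi}}f(x)$. For $S\subseteq G$ let
\[
D(S)=(S-S)\setminus\{0\},\qquad
F(S)=\{\xi\neq0:\hat 1_S(\xi)\neq0\},
\]
and similarly for subsets of $\Gd$. Both sets are closed under negation. A
{\em period} of $S$ is an element $h$ with $S+h=S$. If $h$ is a period and
$\xi\in F(S)$, then $\ip{h}{\xi}=1$.

We begin with the standard criteria.

\begin{lemma}\label{L-criteria}
\begin{itemize}
\item[(i)] If $D(\La)\cap F(S)=\emptyset$ and $|\La|\geq|S|$, then $\La$ is a
spectrum for $S$. Conversely, if $\La$ is a spectrum for $S$, then $S$ is a
spectrum for $\La$, we have $|\La|=|S|$, and
$D(\La)\cap F(S)=D(S)\cap F(\La)=\emptyset$.
\item[(ii)] Let $S$ have integer index $k$. Then $S+b_1,\dots,S+b_k$ partition
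$G$ if and only if $\sum_i\ip{b_i}{\xi}=0$ for all $\xi\in F(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
The condition $D(\La)\cap F(S)=\emptyset$ says that the characters in $\La$ are
orthogonal on $S$. Also, a square matrix with entries of modulus $1$ has
orthogonal rows if and only if it has orthogonal columns. This gives (i). For
(ii), the function $\sum_i1_{S+b_i}$ has mean $1$, and the condition says that
its other Fourier coefficients vanish.
\end{proof}

By (ii), $B$ is a complement of $S$ if and only if $-B$ is. So $B$ is a
complement precisely when for every $g\in G$ there is exactly one $b\in B$ with
$g+b\in S$.

\begin{lemma}\label{L-triangle}
Let $S$ be a nonempty set of index $\la>1$. Then $F(S)$ is nonempty. If
$\la\neq2$, then for every $\xi\in F(S)$ there is an $\eta\in F(S)$ with
$\xi-\eta\in F(S)$.
\end{lemma}

\begin{proof}
The first statement holds because $1_S$ is not constant. Put $f=\hat1_S/|G|$.
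Since $1_S^2=1_S$, we have $f(\xi)=\sum_\eta f(\eta)f(\xi-\eta)$. As
$f(0)=1/\la$, for $\xi\neq0$ this reads
\[
(1-2/\la)f(\xi)=\sum_{\eta\neq0,\xi}f(\eta)f(\xi-\eta).
\]
If the left side is nonzero, then so is some term on the right.
\end{proof}

\begin{corollary}\label{C-three}
A spectral set of index $\la>1$ has two disjoint translates. If $\la\neq2$ it
has three pairwise disjoint translates.
\end{corollary}

\begin{proof}
Apply Lemma \ref{L-triangle} to a spectrum $\La$ for the set $S$. We get
$a\in F(\La)$, and for $\la\neq2$ also $b$ with $b,\,a-b\in F(\La)$. None of
these lies in $D(S)$, so $S$, $S+a$ and $S+b$ are pairwise disjoint.
\end{proof}

The next lemma is the special case of Theorem \ref{T-common} from which we
shall build the general case.

\begin{lemma}\label{L-sign}
Let $S$ have index $4$, and suppose that a character $\mu$ of order $2$ is
constant on $S$. Then there are four characters, all trivial on the periods of
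$S$, that form a spectrum for every complement of $S$.
\end{lemma}

\begin{proof}
We have $\hat1_S(\xi+\mu)=\pm\hat1_S(\xi)$ for all $\xi$. In particular
$\mu\in F(S)$. There is some other $\nu\in F(S)$, as otherwise $S$ would be a
union of cosets of $\ker\mu$, and have index at most $2$. Then
$\mu+\nu\in F(S)$ too. Thus the set $\{0,\mu,\nu,\mu+\nu\}$ has all its nonzero
elements and differences in $F(S)$. Now use Lemma \ref{L-criteria}(ii).
\end{proof}

\section{The index of a spectral set}\label{S-index}

Throughout this section $S$ has index $\la$ and spectrum $\La$. We call a real
number $t$ {\em admissible} for the ordered pair $(S,\La)$ if there are
orthogonal projections $P(x)$ $(x\in G)$, on some nonzero finite-dimensional
Hilbert space $K$, such that
\[
\frac1{|G|}\sum_{x\in G}P(x)=tI,\qquad
\hat P(\xi)=0\quad\text{for all }\xi\in D(\La).
\]
Clearly $0\leq t\leq1$. Admissibility for $(\La,S)$ is defined in the same way,
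using projections indexed by $\Gd$.

\begin{lemma}\label{L-step}
Suppose that $t$ is admissible for $(S,\La)$.
\begin{itemize}
\item[(i)] The number $1-t$ is admissible for $(S,\La)$.
\item[(ii)] If $t>0$, then $1/(\la t)$ is admissible for $(\La,S)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), use the projections $I-P(x)$.

For (ii) we work in the Hilbert space of functions $G\to K$. Let $P$ be the
projection that multiplies the value at $x$ by $P(x)$, and let $K'$ be its
range, which is nonzero since $t>0$. For $\eta\in\Gd$ let $E_\eta$ be the
projection onto the span of the functions
\[
\phi_{\xi,k}(x)=\ip{x}{\xi}\,k\qquad(\xi\in\La+\eta,\ k\in K).
\]
The inner product of $P\phi_{\xi,k}$ with $\phi_{\xi',k'}$ is that of
$\hat P(\xi'-\xi)k$ with $k'$. For $\xi,\xi'\in\La+\eta$ the operator
$\hat P(\xi'-\xi)$ is $t|G|I$ if $\xi=\xi'$, and is zero otherwise. Hence
$E_\eta PE_\eta=tE_\eta$, and so
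\[
Q(\eta)=t^{-1}PE_\eta P
\]
is an orthogonal projection on $K'$.

The $(x,y)$ block of $E_\eta$ is
$|G|^{-1}\ip{x-y}{\eta}\sum_{\xi\in\La}\ip{x-y}{\xi}\,I$. Therefore, for
$z\in G$, the $(x,y)$ block of $\sum_\eta\overline{\ip{z}{\eta}}E_\eta$ is
$\sum_{\xi\in\La}\ip{z}{\xi}\,I$ if $x-y=z$, and is zero otherwise. Since
$D(S)\cap F(\La)=\emptyset$, we get $\hat Q(z)=0$ for $z\in D(S)$. Taking $z=0$
gives $\sum_\eta Q(\eta)=t^{-1}|\La|\,I$ on $K'$, as required.
\end{proof}

Any packing by translates of $S$ gives us a number at which to start.

\begin{proposition}\label{P-star}
If a spectral set of index $\la$ has $k\geq2$ pairwise disjoint translates,
then either $\la$ is an integer or $\la\geq k^2/(k-1)$.
\end{proposition}

The bound has a graphical meaning. Take the tree formed by $k$ paths of equal
length joined to a central vertex, and let $\sqrt\la$ be its largest
eigenvalue. Then the ratios of successive entries of the eigenvector along a
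path, divided by $\sqrt\la$, obey the recurrence (\ref{E-rec}) below. As the
paths lengthen, these algebraic integers $\la$ increase to $k^2/(k-1)$.

\begin{proof}
Let $P$ be the indicator function of the set left uncovered by the $k$
translates. For $\xi\neq0$, $\hat P(\xi)$ is a multiple of $\hat1_S(\xi)$, so
it vanishes on $D(\La)$. Taking $K=\mathbb C$, we see that $1-k/\la$ is
admissible. Define
\begin{equation}\label{E-rec}
t_0=1-\frac k\la,\qquad t_{n+1}=1-\frac1{\la t_n}.
\end{equation}

Suppose that $\la$ is not an integer, and let $\ell$ be a prime dividing its
denominator. In the ring of rationals with denominator prime to $\ell$ we have
$1/\la\equiv0\pmod\ell$, and so by induction $t_n\equiv1\pmod\ell$. Thus no
$t_n$ is zero. By Lemma \ref{L-step} the $t_n$ are admissible, alternately for
$(S,\La)$ and for $(\La,S)$. Hence they are all positive.

Suppose further that $\varepsilon=1/\la-(k-1)/k^2$ is positive. Then
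$t_0<1/k$. Whenever $0<t_n<1/k\leq1/2$ we have $t_n(1-t_n)<(k-1)/k^2$, so that
\[
t_n-t_{n+1}=\frac{1/\la-t_n(1-t_n)}{t_n}>\varepsilon.
\]
It follows that $t_n\leq t_0-n\varepsilon$ for all $n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-index}]
If $\la$ is not an integer, then by Corollary \ref{C-three} we can take $k=3$
in Proposition \ref{P-star}.
\end{proof}

\subsection{Earlier results}
The idea of restricting a parameter by requiring the terms of (\ref{E-rec}) to
be nonnegative is due to Jones \cite{Jo}, who used it for the index of a
subfactor. Popa \cite[Theorems 5.1 and 5.2]{Po} used the same recurrence to
restrict the scalars that can be the conditional expectation of a projection.
Lemma \ref{L-step} is a finite analogue of his argument. Bytsko
\cite[Theorem 1]{By} showed that if a projection of rank $r$ on
$\mathbb C^n\otimes\mathbb C^n$ gives a representation of the Temperley--Lieb
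algebra, then $n^2/r$ is $1$, $2$, $3$, or at least $4$. The corresponding
statement for spectral sets is the case $k=2$ of Proposition \ref{P-star}. It
is the third translate that takes us past $4$.

\section{Trees of Latin hypercubes}\label{S-Latin}

Let $X_1,\dots,X_N$ be sets of four elements, where $N\geq2$. A set
$C\subseteq X_1\times\dots\times X_N$ is {\em Latin} if any values of any $N-1$
of the coordinates can be completed in exactly one way to an element of $C$.
Such a set is the graph of a Latin hypercube, or $(N-1)$-ary quasigroup, of
order $4$.

A {\em sign} on a four-element set is a function taking each of the values
$\pm1$ twice. Two signs are {\em equivalent} if they are equal or opposite.
There are three equivalence classes, and the product of two inequivalent signs
lies in the third class. A {\em sign system} for $C$ consists of signs $\mu_i$
on $X_i$ such that $\prod_i\mu_i(x_i)$ is constant on $C$. Quasigroups whose
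graph has a sign system are usually called semilinear.

We call $C$ {\em reducible} if its coordinates can be divided into two sets $I$
and $I'$, each of size at least $2$, so that
\begin{equation}\label{E-split}
C=\{(x_I,x_{I'}):\phi(x_I)=\phi'(x_{I'})\},
\end{equation}
where $\phi$ and $\phi'$ map to a four-element set and are bijective in each
variable separately.

\begin{theorem}[Krotov and Potapov \cite{KP}]\label{T-KP}
Every Latin set either is reducible or has a sign system.
\end{theorem}

A {\em tree for} $C$ consists of the following data.
\begin{itemize}
\item A finite tree, with each coordinate of $C$ attached to one vertex, and a
set $\Om_e$ of four {\em colours} for each edge $e$. The coordinates attached to
$v$ and the edges at $v$ are the {\em legs} of $v$. Every vertex must have at
least two legs.
\item For each vertex $v$, a Latin set $C_v$ in the product of the four-element
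sets belonging to its legs.
\end{itemize}
We require that $x\in C$ if and only if the edges can be coloured so that, at
every $v$, the values on the legs form an element of $C_v$.

\begin{lemma}\label{L-tree}
Every Latin set $C$ has a tree in which each $C_v$ has a sign system, and each
edge has at least two coordinates on either side of it. Moreover, any tree for
$C$ has the following properties.
\begin{itemize}
\item[(i)] Each edge $e$ divides the coordinates into nonempty sets $I$, $I'$
for which {\rm(\ref{E-split})} holds, with maps $\phi$, $\phi'$ to $\Om_e$ that
are bijective in each variable. The colouring belonging to $x\in C$ is unique,
and gives $e$ the colour $\phi(x_I)$.
\item[(ii)] Every element of $C_v$ arises from some $x\in C$.
\item[(iii)] Contracting an edge $e$ gives another tree for $C$. If sign
systems at the two ends of $e$ have equivalent signs on $\Om_e$, then their
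remaining signs form a sign system at the new vertex.
\end{itemize}
\end{lemma}

\begin{proof}
Start with a single vertex. Whenever some $C_v$ is reducible, replace $v$ by two
adjacent vertices, carrying the graphs of $\phi$ and $\phi'$. Each has at least
three legs, and fewer legs than $v$. So the process stops, and Theorem
\ref{T-KP} gives the first statement.

For (i), an endvertex of the tree must carry a coordinate, so $I$ and $I'$ are
nonempty. Working towards $e$ from the endvertices on one side, the Latin
property determines the colours one at a time. This defines $\phi$. As a
function of one coordinate, it is a composite of bijections along the path to
$e$. For (ii), choose the coordinates beyond each edge at $v$ so as to give
that edge its prescribed colour. For (iii), the set at the new vertex has the
form (\ref{E-split}), and so is Latin. On multiplying the two sign relations,
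the signs on $\Om_e$ cancel.
\end{proof}

\section{Proof of Theorem \ref{T-common}}\label{S-common}

\begin{proof}
Translating a set does not alter its spectra. So it is enough to find a common
spectrum for a list $B_1,\dots,B_n$ of complements of $S\subseteq G$, all
containing $0$. By repeating one if necessary, we take $n\geq2$. We may suppose
that the $B_j$ generate $G$: otherwise intersect $S$ with the subgroup that they
generate, and extend the characters afterwards. On passing to the quotient by
the group of periods of $S$, into which each $B_j$ injects, we may also suppose
that $S$ has no nonzero period.

Let $H_j$ be the subgroup generated by $B_j$. Put $m_j=1$ if $B_j=H_j$, and
$m_j=|G|+2$ otherwise. Since $0\in B_j$, every element of $H_j$ is a sum of
$|G|$ elements of $B_j$. Addition gives surjections
\[
B_1^{m_1}\times\dots\times B_n^{m_n}\longrightarrow
H=H_1\oplus\dots\oplus H_n\longrightarrow G.
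\]
Let $R$ be the kernel of the second map. Let $\tilde S$ be the preimage of $S$
in $H$, and $C$ its preimage in the product on the left. As each $B_j$ is a
complement of $S$, the set $C$ is Latin. We refer to the $m_j$ coordinates with
values in $B_j$ as the $j$th {\em block}. Our aim is to find four characters of
$H$, trivial on $R$, that form a spectrum for each $B_j$.

\medskip
\noindent{\em Step 1. In the tree supplied by Lemma \ref{L-tree}, each block is
attached to a single vertex.}

Suppose that an edge separates two coordinates $p\in I$ and $q\in I'$ of the
$j$th block. Then $m_j>1$, so $B=B_j$ is not a subgroup. For values $u$ of the
other coordinates in $I$, and $w$ of the other coordinates in $I'$, we have
bijections $\alpha_u=\phi(\cdot,u)$ and $\beta_w=\phi'(\cdot,w)$ from $B$ to the
colours. If $g$ is the sum of all the entries of $u$ and $w$, then for
$x,y\in B$
\begin{equation}\label{E-pair}
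g+x+y\in S\quad\Longleftrightarrow\quad y=\beta_w^{-1}\alpha_u(x).
\end{equation}
Every $g\in G$ occurs here, by the choice of $m_1,\dots,m_n$.

The left side of (\ref{E-pair}) is symmetric in $x$ and $y$, so
$(\beta_w^{-1}\alpha_u)^2=1$. Fix $u_0$ and $w_0$, and identify the colours
with $B$ so that $\alpha_{u_0}=1$. Then $\beta_w^2=1$ and
$\beta_w\alpha_u\beta_w=\alpha_u^{-1}$ for all $u$ and $w$. Hence every
$\beta_{w_0}\beta_w$ lies in the group $Z$ of permutations of $B$ that commute
with all the $\alpha_u$.

Since $|I|\geq2$, the $\alpha_u$ generate a transitive group, and so $Z$ acts
freely. Since $|I'|\geq2$, the permutations $\beta_{w_0}\beta_w$ take a given
point to every point, and so $Z$ is transitive. Thus $Z$ has order $4$, and is
abelian. Its centraliser contains $Z$ and acts freely, so equals $Z$. Hence all
the $\alpha_u$ lie in $Z$, and all the $\beta_w^{-1}\alpha_u$ lie in the coset
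$\beta_{w_0}Z$.

An element of this coset is determined by its value at any one point. Given
$x,y\in B$, let $\sigma$ be the element with $\sigma(x)=y$. By (\ref{E-pair}),
$g+x+y\in S$ if and only if $g+\sigma(0)\in S$, for every $g\in G$. So
$x+y-\sigma(0)$ is a period of $S$, and $x+y=\sigma(0)\in B$. This makes $B$ a
subgroup, a contradiction.

\medskip
\noindent{\em Step 2. In any tree for $C$ that has each block attached to a
single vertex, $R$ permutes the colours of each edge.}

An edge $e$ now splits $H$ as $H'\oplus H''$. By Lemma \ref{L-tree}(i), two
choices of the coordinates on the first side give $e$ the same colour if and
only if they have the same completions in $C$. So the colour depends only on
their image $g'\in H'$, and the four colours correspond to the four distinct
sets
\[
N(g')=\{g''\in H'':(g',g'')\in\tilde S\}.
\]
For $g\in\tilde S$, write $\omega_e(g)$ for the colour of $e$. If
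$h=(h',h'')\in R$ then $N(g'+h')=N(g')+h''$. Hence there is a permutation
$\pi_e(h)$ of $\Om_e$ with $\omega_e(g+h)=\pi_e(h)\omega_e(g)$ for all
$g\in\tilde S$.

For a vertex $v$ let $H_v$ be the direct sum, possibly zero, of the $H_j$ whose
blocks are at $v$. Write $g_v$ for the component of $g\in H$ in $H_v$, and put
\[
S_v=\{(g_v,(\omega_e(g))_{e\ni v}):g\in\tilde S\}
\ \subseteq\ H_v\times\prod_{e\ni v}\Om_e.
\]
For each $h\in R$, this set is invariant under
\begin{equation}\label{E-act}
(g_v,(\omega_e))\longmapsto(g_v+h_v,(\pi_e(h)\omega_e)).
\end{equation}
By Lemma \ref{L-tree}(ii), $S_v$ is the image of $C_v$ under summation of the
blocks. In fact $C_v$ is the whole preimage of $S_v$. For if we take $x\in C$
and change the blocks at $v$ without changing their sums, then $x$ stays in
$C$, and the edges at $v$ keep their colours, these being determined from their
far sides.

\medskip
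\noindent{\em Step 3. There is a tree whose signs come from characters.}

Call a tree for $C$, with a sign system chosen at every vertex, {\em good} if
each block is attached to a single vertex and, for each $j$, the signs on the
coordinates of the $j$th block are all the restriction to $B_j$ of one
character of $H_j$ of order $2$. We make the tree of Step 1 good.

Suppose that $m_j>1$, and that the $j$th block is at $v$. Normalise its signs
$\mu_1,\dots,\mu_{m_j}$ so that $\mu_i(0)=1$. As $n\geq2$, the vertex $v$ has a
leg outside this block. So any $x\in B_j^{m_j}$ can be completed to an element
of $C_v$, and by Step 2 the same completion serves for every $x$ with the same
sum. Hence
\[
\prod_i\mu_i(x_i)=M\Bigl(\sum_ix_i\Bigr)
\]
for some function $M$ on $H_j$. For any $i$, each $g\in H_j$ is such a sum with
$x_i=0$, so $M(g+b)=M(g)\mu_i(b)$ for $b\in B_j$. Thus $M$ restricts to each
$\mu_i$, and is a character.

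Suppose instead that $m_j=1$, so that $B_j$ is a group of order $4$. Move its
coordinate to a new vertex, joined to the old one by an edge with colour set
$B_j$. Give the new vertex the diagonal as its Latin set, and use one character
of order $2$ as the sign on both its legs. When this has been done for all such
$j$, the tree is good.

\medskip
\noindent{\em Step 4. In a good tree with as few vertices as possible, each
$\Om_e$ can be made into a group $\{\pm1\}^2$ on which all the $\pi_e(h)$ are
translations.}

Let $\mu_{v,e}$ be the sign on $\Om_e$ chosen at $v$. There is a character
$\mu_v$ of $H_v$, with values $\pm1$, such that
\begin{equation}\label{E-const}
\mu_v(g_v)\prod_{e\ni v}\mu_{v,e}(\omega_e)\quad\text{is constant on }S_v.
\end{equation}
If $e$ has ends $v$ and $v'$, then $\mu_{v,e}$ and $\mu_{v',e}$ are
inequivalent, by minimality and Lemma \ref{L-tree}(iii). So the pair
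$(\mu_{v,e},\mu_{v',e})$ identifies $\Om_e$ with $\{\pm1\}^2$. It remains to
show, for each $h\in R$ and each $v$, that the functions
\[
\rho_e=\mu_{v,e}\cdot(\mu_{v,e}\circ\pi_e(h))\qquad(e\ni v)
\]
are constant. Each of them is either constant or a sign. By (\ref{E-act}) and
(\ref{E-const}), $\prod_e\rho_e(\omega_e)$ is constant on $S_v$.

If $v$ carries a block, then all choices of colours for its edges occur in
$S_v$, and so every $\rho_e$ is constant. Otherwise $S_v=C_v$, and the colours
of all edges at $v$ but any one can be chosen freely. So if one $\rho_e$ is
constant then all are. If none is, then $(\mu_{v,e})_e$,
$(\mu_{v,e}\circ\pi_e(h))_e$ and $(\rho_e)_e$ are three sign systems at $v$,
which represent all three classes of signs on any given edge $e$. One of them
is then equivalent on $\Om_e$ to the system at the other end of $e$. Using this
one and contracting $e$ gives a smaller good tree, which is impossible.

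\medskip
\noindent{\em Step 5. The four characters.}

Now $S_v$ is a subset of the group $H_v\times\prod_{e\ni v}\Om_e$. Because
$C_v$ is Latin, each subgroup $\Om_e$ is a complement of $S_v$, and so is each
$B_j$ whose block is at $v$. (For $m_j>1$, write a given element of $H_j$ as a
sum with one coordinate $0$, and vary that coordinate.) In particular $S_v$ has
index $4$. The function in (\ref{E-const}) is a character of order $2$. So Lemma
\ref{L-sign} gives characters $a_{v,1},\dots,a_{v,4}$ of this group, trivial on
the periods of $S_v$, that form a spectrum for each of these complements.

Their restrictions to $\Om_e$ are the four characters of $\Om_e$. Since a tree
has no cycles, we can number them so that $a_{v,i}$ and $a_{v',i}$ have the same
restriction $a_{e,i}$ to $\Om_e$ whenever $e$ joins $v$ to $v'$. Define
characters of $H=\bigoplus_vH_v$ by
\[
a_i(g)=\prod_va_{v,i}(g_v)\qquad(i=1,\dots,4).
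\]
They form a spectrum for every $B_j$. If $h\in R$, then by (\ref{E-act}) and
Step 4 the element $(h_v,(\pi_e(h))_e)$ is a period of $S_v$. As the $a_{e,i}$
take values $\pm1$, it follows that
\[
a_i(h)=\prod_v\prod_{e\ni v}a_{e,i}(\pi_e(h))
=\prod_ea_{e,i}(\pi_e(h))^2=1.
\]
So the $a_i$ are characters of $H/R=G$, as required.
\end{proof}

\section{Proof of Theorem \ref{T-main}}\label{S-main}

We first use Theorem \ref{T-common} to find a fourth translate. It is applied
not in $G$, but in a group containing $\Gd$.

\begin{proposition}\label{P-four}
Every spectral set of index $4$ is a tile.
\end{proposition}

\begin{proof}
Let $\mathcal L$ be the set of all spectra for the set $S$. For each
$\xi\in F(S)$ choose $\eta=\eta(\xi)$ as in Lemma \ref{L-triangle}. If
$\La\in\mathcal L$, then $\La$, $\La+\xi$ and $\La+\eta$ are pairwise disjoint,
since $D(\La)\cap F(S)=\emptyset$. Let $\theta_\xi\La$ be the rest of $\Gd$.
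Then $|\theta_\xi\La|=|S|$, and
\begin{equation}\label{E-conv}
1_{\theta_\xi\La}-\tfrac14=-\bigl(1_\La-\tfrac14\bigr)*1_{\{0,\xi,\eta\}}.
\end{equation}
So $F(\theta_\xi\La)\subseteq F(\La)$, which is disjoint from $D(S)$. By Lemma
\ref{L-criteria}(i), $\theta_\xi\La\in\mathcal L$.

By (\ref{E-conv}), the maps $\theta_\xi$ commute with each other and with
translations. Let $\mathcal L_0$ be a minimal nonempty subset of $\mathcal L$
closed under translations and under all the $\theta_\xi$. Then
$\theta_\xi\mathcal L_0$ is closed under them too, so each $\theta_\xi$
permutes $\mathcal L_0$. Let $\Theta$ be the group that these permutations
generate. The finite abelian group $\Gamma=\Gd\times\Theta$ acts on
$\mathcal L_0$. Fix $\La_0\in\mathcal L_0$, and put
\[
T=\{\gamma\in\Gamma:0\in\gamma\La_0\},\qquad
B_\xi=\{0,\xi,\eta(\xi),\theta_\xi\}\subseteq\Gamma.
\]
For each $\gamma\in\Gamma$ the four sets $b\gamma\La_0$ $(b\in B_\xi)$ partition
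$\Gd$, so exactly one of them contains $0$. Thus every $B_\xi$ is a complement
of $T$.

By Theorem \ref{T-common} the $B_\xi$ have a common spectrum
$\{a_1,\dots,a_4\}$. The columns of the matrix $(a_i(b))$ indexed by $b=0$ and
$b=\xi$ are orthogonal, so $\sum_ia_i(\xi)=0$ for every $\xi\in F(S)$. The
restrictions of the $a_i$ to $\Gd$ are elements of $G$, and by Lemma
\ref{L-criteria}(ii) the corresponding translates of $S$ partition $G$.
\end{proof}

The other direction of the conjecture is more elementary. In the prime case we
use Tijdeman's dilation argument \cite{Ti}.

\begin{proposition}\label{P-tiles}
Every tile whose index is $4$ or a prime is spectral.
\end{proposition}

\begin{proof}
Let $S$ have index $k$, and a complement $B$ containing $0$. It is enough to
divide $\Gd$ into $k$ classes so that no two elements of a class differ by an
element of $F(S)$. For then the largest class is a spectrum, by Lemma
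\ref{L-criteria}(i).

Let $k=p$ be prime, and let $r\neq p$ be another prime. The $r$-fold
convolution power of $1_B$ is congruent modulo $r$ to
$\sum_{b\in B}1_{\{rb\}}$. Convolving with $1_S$ gives
$\sum_b1_{S+rb}\equiv p^{r-1}\pmod r$. This function is therefore nowhere zero,
and it has mean $1$. So $rB$ is again a complement. Repeating, we may suppose
that the elements of $B$ have $p$-power order. A vanishing sum of $p$ roots of
unity of $p$-power order, one of which is $1$, consists of all the $p$th roots
of unity. Fix a nonzero $b\in B$. Then $\ip{b}{\xi}$ is a primitive $p$th root
of unity for all $\xi\in F(S)$. Now cut the unit circle into $p$ equal half-open
arcs, and classify $\xi\in\Gd$ by the arc containing $\ip{b}{\xi}$.

Let $k=4$ and $B=\{b_0,b_1,b_2,b_3\}$. For $\xi\in\Gd$ write
$\ip{b_j}{\xi}=\exp(2\pi ix_j)$, and put
\[
y_1=x_0+x_1-x_2-x_3,\quad y_2=x_0-x_1+x_2-x_3,\quad y_3=x_0-x_1-x_2+x_3.
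\]
Changing one $x_j$ by $1$ changes the parity of all three integers
$\lfloor y_j\rfloor$. So the vector of these parities is well defined modulo
$(1,1,1)$, and this divides $\Gd$ into four classes. Four complex numbers of
modulus $1$ with sum zero form two opposite pairs. Hence adding an element of
$F(S)$ to $\xi$ changes $(x_0,x_1,x_2,x_3)$ by some permutation of a vector
$(s,s+\frac12,s',s'+\frac12)$. This changes one of the $y_j$ by $\pm1$ and
leaves another unaltered, and so it changes the class.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main}]
The index $\la$ of $S$ is less than $9/2$, and the case $\la=1$ is trivial. If
$S$ is a tile then $\la$ is an integer, and Proposition \ref{P-tiles} applies.
If $S$ is spectral then $\la$ is an integer by Theorem \ref{T-index}. For
$\la=2$ or $3$ the translates given by Corollary \ref{C-three} partition $G$,
while for $\la=4$ we have Proposition \ref{P-four}.
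\end{proof}

\section{Other small indices}\label{S-small}

In some groups more than three disjoint translates are available, and
Proposition \ref{P-star} then gives more.

\begin{proposition}\label{P-prime}
Let $S$ be a spectral set of index $\la$, and let $p$ be a prime dividing the
numerator of $\la$. Then $S$ has $p$ pairwise disjoint translates. Hence $S$ is
a tile if $\la=p$, and $\la\geq p^2/(p-1)$ if $\la$ is not an integer.
\end{proposition}

\begin{proof}
Let $\La$ be a spectrum. If $F(\La)$ had no element of $p$-power order, then
$\La$ would be equally distributed among the cosets of the subgroup of elements
of order prime to $p$. The full power of $p$ in $|G|$ would then divide
$|\La|$, contrary to hypothesis. So some $a\in F(\La)$ has $p$-power order. For
$1\leq j<p$ the number $\hat1_\La(ja)$ is a Galois conjugate of
$\hat1_\La(a)$, so $ja\in F(\La)$. Thus $S,S+a,\dots,S+(p-1)a$ are pairwise
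disjoint.
\end{proof}

\begin{corollary}\label{C-more}
Fuglede's conjecture holds for all sets of density greater than $4/25$ in
groups of order prime to $6$, and for all sets of density greater than $3/16$
in $\Z_2^d$.
\end{corollary}

\begin{proof}
In the first case, Proposition \ref{P-prime} shows that a spectral set of index
less than $25/4$ has index $1$ or $5$, and tiles. In the second, the elements
$a$, $b$ in the proof of Corollary \ref{C-three} satisfy $a+b=a-b$, so $S+a+b$
is a fourth disjoint translate. By Proposition \ref{P-star}, an index less than
$16/3$ is therefore an integer. It is then $1$, $2$ or $4$, and Theorem
\ref{T-main} applies. In both cases the tiles are covered by Proposition
\ref{P-tiles}.
\end{proof}

For general groups the position is summarised in the table below. By
Proposition \ref{P-tiles} and \cite{KM1}, the least index of a tile with no
spectrum is exactly $6$. We have not determined the infimum of the indices of
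spectral sets that do not tile. It is at least $9/2$ by Theorem \ref{T-main},
and at most $27/2$, because $\Z_3^4$ contains a spectral set of six points
\cite{A}. By Proposition \ref{P-prime}, any counterexample to the conjecture of
index less than $6$ would be a spectral set whose index is not an integer and
has numerator of the form $2^r3^s$.

\renewcommand{\arraystretch}{1.2}
\[
\begin{array}{|c|c|c|}
\hline
\text{Index }\la&\text{Spectral sets tile}&\text{Tiles are spectral}\\ \hline
1,\ 2,\ 3,\ 4,\ 5&\text{yes}&\text{yes}\\
\la<9/2,\ \la\notin\Z&\text{none exist}&\text{none exist}\\
9/2\leq\la<6,\ \la\notin\Z&\text{existence undecided}&\text{none exist}\\
6&\text{not decided here}&\text{not always}\\ \hline
\end{array}
\]

\end{document}
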